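\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\po}{\mathfrak{PO}}
\newcommand{\m}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\hgt}{ht}
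\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\interior}{int}

\title{Singularities in Lagrangian Floer theory\\ on monotone toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which singularities occur in the Lagrangian Floer theory of monotone compact toric manifolds. Consider a finite set of degenerate isolated hypersurface singularities over $\Qb$, taken up to adding squares. We prove that it is the set of degenerate singularities of the potential function of such a manifold if and only if it is Galois stable. No bulk deformation is used. It follows that every Milnor algebra over $\Qb$ is a factor of the quantum cohomology of a toric Fano manifold, and that the corresponding category of matrix factorizations is a summand of its Fukaya category. We also show that every $r$-dimensional isolated hypersurface singularity over $\Qb$ occurs in the rigid analytic space of torus fibers with non-zero $T^r$-equivariant Floer cohomology.
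\end{abstract}

\tableofcontents

\section{Introduction}

The Floer theory of the torus fibers of a compact toric manifold is governed by a single function, the potential function $\po$. Cho--Oh \cite{CO} computed it in the Fano case. Fukaya--Oh--Ohta--Ono \cite{I,II,III} showed that its critical points correspond to the fibers, with bounding cochains, whose Floer cohomology is non-zero, and that its Jacobian ring is the quantum cohomology. Xiao \cite{Xiao} constructed a version of the theory which is equivariant under a subtorus $G$. There the critical set is replaced by a rigid analytic space $\Crit_G^\Delta(\po)$.

At a Morse critical point the Floer algebra is a Clifford algebra. At an arbitrary critical point, in the monotone case, Evans--Lekili \cite{EL} and Smith \cite{Smith} identify the corresponding summand of the Fukaya category with the matrix factorizations of the germ of $\po$. To know which quantum cohomology rings and Fukaya categories occur, one therefore has to know which singularities $\po$ can have.

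Semisimplicity is the generic behavior, by Iritani \cite{Iritani} and Ostrover--Tyomkin \cite{OT}. Bulk deformations turn the coefficients of $\po$ into free parameters, which can be tuned to produce degenerate points. A monotone toric manifold offers no such parameters. All coefficients of its potential are equal, and the exponents must be the vertices of a smooth Fano polytope. Ostrover--Tyomkin found a monotone example of complex dimension $4$ with a degenerate critical point, and Galkin \cite{Galkin} proved that there is always a Morse critical point. We know of no earlier result on the possible singularities beyond individual examples and their products.

We show that the only restriction is the evident arithmetic one. This is an instance of what Vakil \cite{Vakil} calls Murphy's law, with the addition that we also exclude all unwanted degenerate points.

\subsection{The setup}\label{setup}

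Let $N\cong\Z^n$ be a lattice with dual $M$. Let $X$ be a monotone compact symplectic toric manifold, normalized so that its moment polytope is
\[
\Delta=\{u\in M_\R\mid \pair{u,v_i}\geq -1\text{ for all }i\},
\]
where the $v_i\in N$ are the primitive inner normals of the facets. Over the Novikov field $\Lambda$, with parameter $T$, the potential function is \cite{CO,I}
\begin{equation}\label{W}
\po=T\cdot W_X,\qquad W_X=\sum_i y^{v_i}\in\Z[N].
\end{equation}
By Batyrev and Givental \cite{Bat,Giv} (see also \cite{III}), the small quantum cohomology at $T=1$ is
\begin{equation}\label{Batyrev}
QH^*(X;\C)\cong \C[y_1^{\pm1},\dots,y_n^{\pm1}]/(\partial_1W_X,\dots,\partial_nW_X).
\end{equation}
In particular $W_X$ has finitely many critical points, and their coordinates lie in $\Qb\subset\C$.

For a subtorus $G\subset T^n$ with Lie algebra $\mathfrak g\subset N_\R$, put
\[
\Crit_G^\Delta(\po)=\Big\{y\in(\Lambda^*)^n\ \Big|\ \val(y)\in\interior\Delta,\quad \sum_i\pair{\xi,v_i}\,y^{v_i}=0\ \text{ for all }\xi\in M\cap\mathfrak g^\perp\Big\}.
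\]
In \cite{Xiao} this rigid analytic space is identified with the set of pairs $(L(u),b)$ with non-zero $G$-equivariant Floer cohomology. We use only its defining equations.

We write $\m$ for the ideal $(x_1,\dots,x_d)$. A \textbf{singularity} is a series $f\in\m^2\subset\Qb[[x_1,\dots,x_d]]$ whose \textbf{Milnor algebra}
\[
A_f=\Qb[[x]]/(\partial_1f,\dots,\partial_df)
\]
has finite dimension. It is \textbf{degenerate} if $\dim A_f>1$. Two singularities have the same \textbf{type} if they differ by a formal change of coordinates after squares of new variables are added to each. The Milnor algebra depends only on the type.

The group $\Gal(\Qb/\Q)$ acts on types through the coefficients, $f\mapsto f^\sigma$. Every type has a polynomial representative by Theorem \ref{determinacy}, so every orbit is finite. We denote by $\Sing(X)$ the set of types of the germs $W_X-W_X(y)$ at the degenerate critical points $y$ of $W_X$.

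\subsection{Main results}

\begin{enumerate}[1.]
\item \textbf{Classification of the singularities of the potential function.}
\begin{thm}[Theorem \ref{main}]
A finite set of degenerate types equals $\Sing(X)$ for some monotone compact toric manifold $X$ if and only if it is stable under $\Gal(\Qb/\Q)$.
\end{thm}

\item \textbf{Quantum cohomology and the Fukaya category.}
\begin{cor}[Corollary \ref{categories}]
For every singularity $f$ there is a monotone compact toric manifold $X$ such that $A_f\otimes\C$ is a factor of $QH^*(X;\C)$ and $\MF(f)$ is a summand of the split-closed derived Fukaya category of $X$. All other local factors, and the corresponding summands, come from Galois conjugates of $f$ or from Morse points.
\end{cor}
For example, $f$ may be the equation of any smooth projective hypersurface over $\Qb$ of degree at least $2$.

\item \textbf{The singularities of $\Crit_G^\Delta(\po)$.}
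\begin{thm}[Theorem \ref{equivariant}]
Let $r\geq1$ and let $f$ be a singularity in $r+1$ variables. There are a monotone compact toric manifold and an $r$-dimensional subtorus $G$ such that $\Crit_G^\Delta(\po)$ has a point with completed local ring $\Lambda[[x_1,\dots,x_{r+1}]]/(f)$.
\end{thm}
Thus, already for circle actions, every reduced plane curve singularity over $\Qb$ occurs.
\end{enumerate}

Our manifolds are $(\CP^1)^d$-bundles over products of projective spaces. Each projective space contributes one monomial with a fractional exponent to a reduced potential, and its dimension determines the coefficient. Projective bundles were used in a related way in \cite{Gamma} to produce unexpected critical values. To cancel the contribution of the fiber to high order, we place the critical point at an algebraic unit and use a congruence modulo a large prime. The reduced potential has many branches, indexed by roots of unity whose orders grow with the coefficients. We control all of them at once by Mann's theorem on vanishing sums of roots of unity.

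We do not prescribe how many times each type occurs, and the dimension of $X$ is in general very large.

\section{The potential function of a bundle over a product of projective spaces}

\subsection{The manifolds}

For $m\in\Z^d$ write $|m|=\sum_i|m_i|$. Consider a finite family of pairs
\begin{equation}\label{data}
(k_b,m_b)\in\Z_{\geq2}\times\Z^d,\qquad |m_b|<k_b .
\end{equation}
Let $N=\Z^d\oplus\bigoplus_b\Z^{k_b-1}$. Denote its standard basis by $e_1,\dots,e_d$ and $v_{b,1},\dots,v_{b,k_b-1}$, and put
\[
v_{b,0}=m_b-v_{b,1}-\dots-v_{b,k_b-1}.
\]
Let $\Delta\subset M_\R$ be defined by $\pair{u,v}\geq-1$, where $v$ runs through the vectors $\pm e_i$ and $v_{b,j}$, $0\leq j<k_b$.

\begin{lem}
$\Delta$ is the moment polytope of a monotone compact toric manifold $X$, and each of these inequalities defines a facet.
\end{lem}

\begin{proof}
Project $\Delta$ to the cube $[-1,1]^d$. Over a point $x$ of the cube, the non-negative quantities $1+\pair{u,v_{b,j}}$ are constrained only by
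\[
\sum_{j=0}^{k_b-1}\big(1+\pair{u,v_{b,j}}\big)=k_b+\pair{x,m_b}.
\]
The right side is positive by \eqref{data}. Hence $\Delta$ is combinatorially the product of the cube with one simplex for each $b$. The normals at a vertex consist of one of $\pm e_i$ for each $i$, and all but one of the $v_{b,j}$ for each $b$. They form a basis of $N$, since the $v_{b,j}$ among them project to a basis of $N/\Z^d$. So $\Delta$ is a Delzant polytope. It is monotone because all its support constants are equal.
\end{proof}

With $y_i=y^{e_i}$ and $z_{b,j}=y^{v_{b,j}}$, formula \eqref{W} reads
\begin{equation}\label{Wbundle}
W_X=\sum_{i=1}^d(y_i+y_i^{-1})+\sum_b\sum_{j=0}^{k_b-1}z_{b,j},\qquad \prod_{j=0}^{k_b-1}z_{b,j}=y^{m_b}.
\end{equation}
From now on $y$ stands for $(y_1,\dots,y_d)$.

\subsection{The reduced potential}

\begin{lem}\label{reduction}
At a critical point of $W_X$, the value of $z_{b,j}$ does not depend on $j$. Let $q$ be any $\Qb$-point with this property, and let $u_b(y)$ be the branch of $(y^{m_b})^{1/k_b}$ which takes the value $z_{b,0}(q)$ at $y(q)$. Then the functions $y_i-y_i(q)$ extend to formal coordinates $(y-y(q),\eta)$ at $q$ in which
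\begin{equation}\label{normalform}
W_X=\sum_{i=1}^d(y_i+y_i^{-1})+\sum_bk_b\,u_b(y)+\sum_l\eta_l^2 .
\end{equation}
\end{lem}

\begin{proof}
For $j\geq1$ we have $z_{b,j}\,\partial W_X/\partial z_{b,j}=z_{b,j}-z_{b,0}$. This gives the first claim.

Near $q$, write $z_{b,j}=u_b(y)\exp(\xi_{b,j})$, where $\xi_{b,j}(q)=0$ and $\sum_j\xi_{b,j}=0$. Then
\[
\sum_jz_{b,j}=k_bu_b(y)+u_b(y)\Big(\sum_j\exp(\xi_{b,j})-k_b\Big).
\]
On the hyperplane $\sum_j\xi_{b,j}=0$, the series in parentheses begins with the non-degenerate form $\frac12\sum_j\xi_{b,j}^2$. By the Morse lemma it is a sum of squares of coordinates on this hyperplane. Multiplying these coordinates by a square root of the unit $u_b(y)$ gives the coordinates $\eta_l$.
\end{proof}

We will use the following special case. Let $E\geq2$ and $K>dE$ be integers, and let $S=\{1,\dots,E\}^d$. For $a\in\C^S$ define functions of $t\in(\C^*)^d$ by
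\begin{equation}\label{Omega}
\Phi(t)=\sum_{i=1}^d(t_i^K+t_i^{-K}),\qquad g_a(t)=\sum_{w\in S}a_wt^w,\qquad \Omega_a=\Phi+Kg_a .
\end{equation}
Products of vectors, such as $a\zeta$ below, are taken coordinatewise. If all $a_w$ are positive integers, the pairs
\[
(k_w,m_w)=(a_wK,\ a_ww),\qquad w\in S,
\]
satisfy \eqref{data}. We call the resulting manifold $X_a$.

\begin{cor}\label{branches}
The types of the critical points of $W_{X_a}$ are exactly the types of the critical points of the functions
\[
\Omega_{a\zeta},\qquad\text{where }\zeta\in(\C^*)^S\text{ satisfies }\zeta_w^{a_wK}=1\text{ for all }w\in S .
\]
\end{cor}

\begin{proof}
The substitution $y_i=t_i^K$ is a finite covering. It turns the branches $u_w(y)$ into the functions $\zeta_wt^w$ with $\zeta_w^{a_wK}=1$. Each pair $(t,\zeta)$ defines a point $y_i=t_i^K$, $z_{w,j}=\zeta_wt^w$, and every critical point of $W_{X_a}$ has this form. Near such a point, \eqref{normalform} becomes $W_{X_a}=\Omega_{a\zeta}(t)+\sum_l\eta_l^2$.
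\end{proof}

\section{The critical points of \texorpdfstring{$\po$}{PO}}

In Sections \ref{jets} and \ref{generic} we fix integers $d,D\geq2$ and polynomials
\[
f_1,\dots,f_k\in\m^2\subset\Qb[x_1,\dots,x_d],\qquad k\geq1 .
\]
Their critical points need not be isolated. We will choose a finite set $P$ of points, then $E$, then $K$, and finally $a$.

\subsection{Prescribing jets}\label{jets}

\begin{lem}\label{unit}
There is an algebraic unit $\alpha$, not a root of unity, with the following properties.
\begin{enumerate}[i)]
\item $\Q(\alpha)$ contains $\sqrt{-1}$ and the coefficients of all $f_j$.
\item $\Q(\alpha^j)=\Q(\alpha)$ for all $j\geq1$.
\item The conjugates of $\alpha$ generate a torsion-free subgroup of $\C^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta$ be an algebraic integer such that $\Q(\theta)$ contains the numbers in i), and let $\theta_1=\theta,\theta_2,\dots$ be its distinct conjugates. For a large integer $l$, let $\alpha_i$ be the root of $s^2-(\theta_i+l)s+1$ of larger absolute value. Then $\alpha=\alpha_1$ is a unit with $|\alpha|>1$. We have $\theta=\alpha+\alpha^{-1}-l\in\Q(\alpha)$, and the conjugates of $\alpha$ are among the $\alpha_i^{\pm1}$.

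For $i\neq j$ the ratio $\alpha_i/\alpha_j$ is different from $1$, has degree bounded independently of $l$, and tends to $1$ as $l\to\infty$. So it is not a root of unity for large $l$. Neither is any product $\alpha_i\alpha_j$, since its absolute value exceeds $1$. Thus distinct conjugates of $\alpha$ have distinct $j$-th powers, which proves ii).

The group generated by the conjugates is finitely generated. Replacing $\alpha$ by $\alpha^e$, where $e$ is the order of its torsion subgroup, gives iii) and preserves i) and ii).
\end{proof}

Put $p^{(j)}=(\alpha^j,\dots,\alpha^j)$ for $1\leq j\leq k$. Let $P\subset(\C^*)^d$ be the union of the Galois orbits of these points. The orbits are disjoint, because the heights $\hgt(\alpha^j)=j\hgt(\alpha)$ are distinct. The set $P$ is stable under complex conjugation and generates a free abelian subgroup $H\subset(\C^*)^d$.

The polynomial $\prod_{p\in P}(s-p_1)^{D+1}\in\Z[s]$ is monic. It has no real root, by Lemma \ref{unit} i) and ii). Its constant term is a positive unit, hence $1$. By Theorem \ref{polya}, we can multiply it by a power of $1+s$ to obtain a polynomial $h\in\Z[s]$ such that
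\begin{equation}\label{h}
\begin{gathered}
h\text{ is monic},\qquad h(0)=1,\qquad\text{all coefficients of }h\text{ are positive},\\
\text{each }h(t_i)\text{ vanishes to order at least }D+1\text{ at every point of }P .
\end{gathered}
\end{equation}
Fix an integer
\begin{equation}\label{E}
E\geq\max\big\{\deg h+1,\ (|P|^2+1)(2D+1)\big\},
\end{equation}
and let $S=\{1,\dots,E\}^d$.

Let $J$ be the direct sum of $k$ copies of $\m/\m^{D+1}$, with coefficients in $\Q(\alpha)$. Consider the $\Q$-linear map
\[
\jet:\Q[t_1^{\pm1},\dots,t_d^{\pm1}]\to J,\qquad g\mapsto\big(g(p^{(j)}+x)-g(p^{(j)})\big)_{1\leq j\leq k}.
\]
By Lemma \ref{unit} ii), the pairs consisting of an index $j$ and an embedding $\Q(\alpha)\to\C$ correspond bijectively to the points of $P$. So $\jet\otimes\C$ records the derivatives of orders $1,\dots,D$ at all points of $P$. It is surjective by the Chinese remainder theorem, and hence so is $\jet$.

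Let $\Gamma\subset J$ be the lattice of elements with coefficients in $\Z[\alpha]$, and let $\Gamma'=\jet(\Z[t^{\pm1}])$. Since $\alpha$ is a unit, $\alpha^{-1}\in\Z[\alpha]$. Therefore $\Gamma'\subset\Gamma$, and the index is finite. By \eqref{h} and \eqref{E}, the monomials $t^w$ with $w\in S$ span $\Z[t^{\pm1}]/(h(t_1),\dots,h(t_d))$ over $\Z$. It follows that
\begin{equation}\label{span}
\Gamma'=\{\jet(g_a)\mid a\in\Z^S\}.
\end{equation}

None of these objects depends on $K$. We now fix a prime $K$ with
\begin{equation}\label{K}
K>\max\big\{dE,\ D,\ [\Gamma:\Gamma']\big\},\qquad K\hgt(\alpha)>\log2 .
\end{equation}

\begin{prop}\label{realize}
There are a positive integer $\lambda$ and a vector $a^0\in\Z^S$ such that
\[
\jet(\Omega_{a^0})=\big(f_j(\lambda x)\big)_{1\leq j\leq k}\in J .
\]
\end{prop}

\begin{proof}
For $1\leq l\leq D$, the coefficient of $x_i^l$ in $(\alpha^j+x_i)^{\pm K}$ is $\binom{\pm K}{l}\alpha^{j(\pm K-l)}$. The binomial coefficient is divisible by $K$, since $K$ is a prime larger than $l$. Hence $\frac1K\jet(\Phi)\in\Gamma$. The class of this element in $\Gamma/\Gamma'$ is killed by $K$, because $\Phi$ has integer coefficients. As $K$ is prime to $[\Gamma:\Gamma']$, we conclude that
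\[
\tfrac1K\jet(\Phi)\in\Gamma' .
\]
The $f_j$ have no constant term, so $\frac1K(f_j(\lambda x))_j\in\Gamma'$ for a sufficiently divisible $\lambda$. By \eqref{span} there is $a^0\in\Z^S$ with
\[
\jet(g_{a^0})=\tfrac1K\big(f_j(\lambda x)\big)_j-\tfrac1K\jet(\Phi).\qedhere
\]
\end{proof}

Let $\cK\subset\C^S$ be the space of all $b$ such that the derivatives of $g_b$ of orders $1,\dots,D$ vanish on $P$. It is defined over $\Q$. Put
\[
\cA=a^0+\cK .
\]
For $a\in\cA$ and $\sigma\in\Gal(\Qb/\Q)$, Proposition \ref{realize} gives
\begin{equation}\label{germs}
\Omega_a(\sigma p^{(j)}+x)-\Omega_a(\sigma p^{(j)})\equiv f_j^\sigma(\lambda x)\mod\m^{D+1}.
\end{equation}
In particular, every point of $P$ is a critical point of $\Omega_a$.

Let $w^0$ be whichever of $(1,1,\dots,1)$ and $(1,2,1,\dots,1)$ has $|w^0|$ even.

\begin{lem}\label{dense}
The set $\cA^+$ of points of $\cA$ whose coordinates are positive integers, with $a_{w^0}$ odd, is Zariski dense in $\cA$.
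\end{lem}

\begin{proof}
Identify $b$ with $g_b$, and let $\cK_\Z=\cK\cap\Z^S$. This lattice spans $\cK$. It contains $t^{w^0}h(t_1)$, whose $w^0$-coefficient is $1$. So $\cA$ has an integer point $a^1$ with $a^1_{w^0}$ odd. The lattice also contains
\[
b^+=h(t_1)\sum_{w\in S,\ w_1\leq E-\deg h}t^w ,
\]
all of whose coordinates are positive by \eqref{h}. For any finite subset $B\subset2\cK_\Z$, the set $a^1+2l\,b^++B$ lies in $\cA^+$ when $l$ is large. Thus $\cA^+$ contains translates of arbitrarily large boxes in the lattice $2\cK_\Z$. A polynomial on $\cA$ which vanishes on all of them is zero.
\end{proof}

At this point every prescribed singularity is realized on $X_a$, for any $a\in\cA^+$ and $D$ large. It remains to exclude other degenerate points.

\subsection{The other critical points}\label{generic}

An \textbf{exponential polynomial} is a function on $\Z^d$ of the form
\[
\varphi(w)=\sum_{q\in Q}\varphi_q(w)\,q^w ,
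\]
where $Q\subset(\C^*)^d$ is a finite set of \textbf{frequencies} and the $\varphi_q$ are polynomials. The functions $w^\nu q^w$ are linearly independent, so $\varphi$ determines the $\varphi_q$.

\begin{lem}\label{recurrence}
Suppose $|Q|\leq|P|^2+1$ and $\deg\varphi_q\leq2D$ for all $q$. If $\varphi$ vanishes on $S$, then $\varphi=0$.
\end{lem}

\begin{proof}
In the $i$-th variable, $\varphi$ satisfies the linear recurrence with characteristic polynomial $\prod_{q\in Q}(s-q_i)^{2D+1}$. This polynomial has non-zero constant term, and its degree is at most $E$ by \eqref{E}. So the vanishing extends from $S$ to $\Z^d$, one variable at a time.
\end{proof}

\begin{defn}
A point $\zeta\in(\C^*)^S$ is \textbf{torsion} if its coordinates are roots of unity. It is \textbf{special} if there are $c=\pm1$ and $\mu\in(\C^*)^d$ such that
\[
\zeta_w=c\,\mu^w\quad\text{for all }w\in S,\qquad \mu_i^K=c\quad\text{for all }i .
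\]
\end{defn}

For a special $\zeta$ we have $\Phi(\mu t)=c\,\Phi(t)$, and therefore
\begin{equation}\label{special}
\Omega_{a\zeta}(t)=c\,\Omega_a(\mu t).
\end{equation}

\begin{prop}\label{onebranch}
Let $\zeta$ be torsion and not special. Then $\Omega_{a\zeta}$ is a Morse function for all $a$ in a non-empty Zariski open subset of $\cA$. Likewise, for all $a$ in a non-empty Zariski open subset of $\cA$, the function $\Omega_a$ has no degenerate critical point outside $P$.
\end{prop}

\begin{proof}
Let $\zeta$ be any torsion point. Let $B_\zeta\subset(\C^*)^d$ be the Zariski closed set of points $t$ at which the differentials $dg_{b\zeta}(t)$, $b\in\cK$, do not span the cotangent space.

\emph{Step 1: $B_\zeta$ is finite.} The space $\cK$ is defined by the equations
\[
\sum_{w\in S}b_w\,w^\nu p^w=0,\qquad p\in P,\quad \nu\in\Z_{\geq0}^d,\quad 1\leq|\nu|\leq D .
\]
If $t\in B_\zeta$, there is $\xi\in\C^d\setminus\{0\}$ with $\sum_wb_w\zeta_w\pair{\xi,w}t^w=0$ for all $b\in\cK$. This linear equation is a combination of the defining ones. Hence
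\begin{equation}\label{phi}
\zeta_w\pair{\xi,w}\,t^w=\varphi_\xi(w)\qquad\text{for all }w\in S,
\end{equation}
where $\varphi_\xi$ is an exponential polynomial with frequencies in $P$ and coefficients of degree at most $D$.

Put $\tau=(|t_1|^2,\dots,|t_d|^2)$. Since $|\zeta_w|=1$, we get
\[
|\pair{\xi,w}|^2\,\tau^w=\varphi_\xi(w)\,\overline{\varphi_\xi(w)}
\]
on $S$, and then on $\Z^d$ by Lemma \ref{recurrence}. The left side is not zero, so $\tau=p\,\overline{p'}$ for some $p,p'\in P$. Thus $B_\zeta$ lies in a finite union of compact tori. A compact affine variety is finite.

\emph{Step 2: if $t$ is a critical point of $\Omega_{a\zeta}$ for all $a\in\cA$, then $\zeta$ is special, with $\mu t\in P$.} Taking differences, we see that $dg_{b\zeta}(t)=0$ for all $b\in\cK$. So \eqref{phi} holds for $\xi=e_1$ and $\xi=e_2$. We have $w_2\varphi_{e_1}=w_1\varphi_{e_2}$ on $S$, hence identically by Lemma \ref{recurrence}. Comparing frequencies shows that $\varphi_{e_1}=w_1\psi$ for an exponential polynomial $\psi$ with frequencies in $P$. Since $w_1\neq0$ on $S$,
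\[
\zeta_wt^w=\psi(w)\qquad\text{for all }w\in S .
\]
As in Step 1, $\psi\overline\psi=\tau^w$ identically, and $\tau\in H$.

The exponential polynomials with frequencies in $H$ form the group ring $\C[w_1,\dots,w_d][H]$. Because $H$ is free abelian, the units of this ring are the functions $c\,q^w$ with $c\in\C^*$ and $q\in H$. We have just shown that $\psi$ is a unit. So $\psi=c\,p^w$ for some $p\in P$, and
\[
\zeta_w=c\,\mu^w,\qquad\text{where }\mu=p/t .
\]
Each $\mu_i$ is a ratio of two coordinates of $\zeta$. So the $\mu_i$, and then also $c$, are roots of unity.

As a function of $s\in(\C^*)^d$, we now have
\[
\Omega_{a\zeta}(s)=\Phi(s)-c\,\Phi(\mu s)+c\,\Omega_a(\mu s).
\]
The left side and the last term are critical at $s=t$. Hence $t_i^K-t_i^{-K}=c\,(p_i^K-p_i^{-K})$ for each $i$. With $\rho=\mu_i^{-K}$, this says
\[
(\rho-c)\,p_i^{2K}=\rho^{-1}-c .
\]
If $\rho\neq c$, then $\hgt(p_i^{2K})\leq2\log2$ by Proposition \ref{heights}. This is impossible, because $\hgt(p_i^{2K})\geq2K\hgt(\alpha)>2\log2$ by \eqref{K}. So $\rho=c$, and then also $\rho^{-1}=c$. Thus $c=\pm1$ and $\mu_i^K=c$ for all $i$.

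\emph{Step 3: conclusion.} Over the complement of $B_\zeta$, the map $(a,t)\mapsto d\Omega_{a\zeta}(t)$ is a submersion in the variable $a\in\cA$. By generic smoothness, for generic $a$ all critical points outside $B_\zeta$ are non-degenerate.

For each of the finitely many $t\in B_\zeta$, the condition $d\Omega_{a\zeta}(t)=0$ defines an affine subspace of $\cA$, possibly empty. If $\zeta$ is not special, this subspace is proper by Step 2. This proves the first claim. If $\zeta=1$, the identity $c\mu^w=1$ on $S$ forces $\mu=1$. So the subspace is proper unless $t\in P$, which proves the second claim.
\end{proof}

The open set in Proposition \ref{onebranch} depends on $\zeta$, while the points $\zeta$ which occur in Corollary \ref{branches} depend on $a$. We therefore need a single integer vector $a$ which is generic for all torsion points at once.

\begin{prop}\label{allbranches}
There is a proper Zariski closed subset $Z\subset\cA$ with the following property. If $a\in(\cA\cap\Q^S)\setminus Z$, then $\Omega_{a\zeta}$ is a Morse function for every torsion point $\zeta$ which is not special.
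\end{prop}

\begin{proof}
Let $\Theta\subset\C^S$ be the set of all $b$ such that $\Omega_b$ has a degenerate critical point. By Chevalley's theorem, $\Theta$ is a finite union of sets $V\setminus V'$, where $V$ and $V'$ are closed subvarieties defined over $\Q$. Choose finitely many rational defining equations for each $V$.

Let $R(b)=\sum_\nu r_\nu b^\nu$ be one of these equations, with $\ell$ terms. Associate with it the finitely many polynomials
\begin{equation}\label{subsums}
\sum_{\nu\in I}r_\nu\rho_\nu\,b^\nu,\qquad I\text{ a subset of the support of }R,\qquad\rho_\nu^{\,\ell!}=1 .
\end{equation}
Let $Z$ be the union of the zero sets in $\cA$ of those polynomials \eqref{subsums}, for all $R$, which do not vanish identically on $\cA$.

Let $a\notin Z$ be rational, let $\zeta$ be torsion, and suppose that
\[
R(a\zeta)=\sum_\nu(r_\nu a^\nu)\,\zeta^\nu=0 .
\]
Divide this sum into minimal vanishing subsums. The coefficients $r_\nu a^\nu$ are rational. So by Theorem \ref{mann}, within each subsum all ratios $\zeta^\nu/\zeta^{\nu_0}$ are $\ell!$-th roots of unity. Each subsum is therefore $\zeta^{\nu_0}$ times the value at $a$ of a polynomial \eqref{subsums}. Since $a\notin Z$, that polynomial vanishes on $\cA$. Adding the subsums, we find that $R(a'\zeta)=0$ for all $a'\in\cA$.

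Now suppose $a\zeta\in\Theta$, say $a\zeta\in V\setminus V'$. By the previous paragraph, $a'\zeta\in V$ for all $a'\in\cA$. So $a'\zeta\in\Theta$ on the open subset of $\cA$ where $a'\zeta\notin V'$, which contains $a$. By Proposition \ref{onebranch}, $\zeta$ must be special.
\end{proof}

\subsection{The classification}

\begin{thm}\label{main}
A finite set $\mathcal S$ of degenerate types equals $\Sing(X)$ for some monotone compact toric manifold $X$ if and only if $\mathcal S$ is stable under $\Gal(\Qb/\Q)$.
\end{thm}

\begin{proof}
The condition is necessary because $W_X$ has integer coefficients. For the converse, the empty set is $\Sing(\CP^1)$, so assume $\mathcal S\neq\emptyset$.

By adding squares, represent the elements of $\mathcal S$ by polynomials $f_1,\dots,f_k$ in the same number $d\geq2$ of variables. Choose $D\geq2$ such that each $f_j$ is $D$-determined (Theorem \ref{determinacy}). Then every $f_j^\sigma(\lambda x)$ with $\lambda\neq0$ is $D$-determined as well. Make the choices of Section \ref{jets}. By Lemma \ref{dense} and Proposition \ref{onebranch}, there is $a\in\cA^+\setminus Z$ such that $\Omega_a$ has no degenerate critical point outside $P$. We claim that $\Sing(X_a)=\mathcal S$.

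By \eqref{germs}, the degenerate types of $\Omega_a$ are those of the $f_j^\sigma$. They form the set $\mathcal S$, since $\mathcal S$ is Galois stable. By Corollary \ref{branches}, it remains to consider a point $\zeta$ with $\zeta_w^{a_wK}=1$ for all $w$, such that $\Omega_{a\zeta}$ is not Morse.

By Proposition \ref{allbranches}, $\zeta_w=c\mu^w$ is special. The integers $a_{w^0}$ and $K$ are odd, and $|w^0|$ is even. Hence
\[
1=\zeta_{w^0}^{\,a_{w^0}K}=c^{\,a_{w^0}K}\,c^{\,a_{w^0}|w^0|}=c .
\]
By \eqref{special}, $\Omega_{a\zeta}$ is a translate of $\Omega_a$. So it has the same degenerate types.
\end{proof}

\subsection{Examples}

In these examples we choose the data \eqref{data} by hand and apply Lemma \ref{reduction} at $y=1$, with $y_i=\exp(s_i)$. Two pairs $(k,m)$ and $(k,-m)$ together contribute $2k\cosh(\pair{m,s}/k)$ to \eqref{normalform}. If $k$ is even, we may instead take the branches with value $-1$, which contribute the negative of this.

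\begin{eg}[$A_3$ and $A_5$]
Let $d=1$. The pairs $(4,\pm2)$ give a $\CP^1$-bundle over $\CP^3\times\CP^3$. One branch of its reduced potential is
\[
2\cosh s-8\cosh\tfrac s2=-6+\tfrac1{16}s^4+\cdots,
\]
so it has an $A_3$ singularity. The pairs $(20,\pm10)$ and $(64,\pm16)$ give the branch
\[
2\cosh s-40\cosh\tfrac s2+128\cosh\tfrac s4 .
\]
Its second and fourth derivatives at $0$ are $2-10+8=0$ and $2-\frac52+\frac12=0$, and its sixth derivative is non-zero. This is an $A_5$ singularity.
\end{eg}

\begin{eg}[Singularities with moduli]
Let $d=2$ and $l\geq1$. Take the four pairs $(4+2l,\ \pm(2+l)e_i)$ and the four pairs $(4l,\ \pm le_1\pm le_2)$. The manifold has complex dimension $10+24l$. One branch of its reduced potential is
\[
\sum_{i=1}^2\Big(2\cosh s_i-(8+4l)\cosh\frac{s_i}2\Big)+8l\Big(\cosh\frac{s_1+s_2}4+\cosh\frac{s_1-s_2}4\Big).
\]
The quadratic terms cancel, and the quartic term is
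\[
\tfrac1{128}\big((8-l)(s_1^4+s_2^4)+2l\,s_1^2s_2^2\big).
\]
A binary quartic with distinct roots is $4$-determined. So for $l\neq4,8$ we obtain the simple elliptic singularity $x_1^4+x_2^4+\frac{2l}{8-l}x_1^2x_2^2$. Its $j$-invariant takes infinitely many values as $l$ varies.
\end{eg}

\section{Quantum cohomology and the Fukaya category}

Let $X$ be a monotone compact toric manifold, and let $D^\pi\mathcal F(X)$ be its split-closed derived monotone Fukaya category over $\C$, which is $\Z/2$-graded. It has one summand, or \textbf{block}, for each local factor of $QH^*(X;\C)$. By \eqref{Batyrev}, the blocks are indexed by the critical points of $W_X$. For a singularity $f$, let $\MF(f)$ be the category of matrix factorizations of $f$ over $\C[[x]]$.

\begin{thm}[Evans--Lekili, Smith, Dyckerhoff]\label{blocks}
The block of a critical point $y$ is equivalent to $\MF(g)$, where $g$ is the germ of $W_X-W_X(y)$ at $y$.
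\end{thm}

This combines three published results. The monotone fiber with the local system $y$ split-generates the block \cite{EL}. Its Floer $A_\infty$-algebra is quasi-isomorphic to the endomorphism algebra of the stabilized residue field in $\MF(g)$ \cite{Smith}. That object split-generates $\MF(g)$, which is idempotent complete \cite{Dyc}.

\begin{cor}\label{categories}
For every singularity $f$ there is a monotone compact toric manifold $X$ with the following properties.
\begin{enumerate}[i)]
\item $A_f\otimes\C$ is a local factor of $QH^*(X;\C)$. Every local factor is $\C$ or $A_{f^\sigma}\otimes\C$ for some $\sigma\in\Gal(\Qb/\Q)$.
\item $\MF(f)$ is a block of $D^\pi\mathcal F(X)$. Every block is $\MF(f^\sigma)$ for some $\sigma$, or $\MF(q)$ for a non-degenerate quadratic form $q$.
\end{enumerate}
Consequently, the local factors and the blocks which occur for monotone compact toric manifolds are exactly the algebras $A_f\otimes\C$ and the categories $\MF(f)$.
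\end{cor}

\begin{proof}
Apply Theorem \ref{main} to the Galois orbit of the type of $f$, or to the empty set if $f$ is Morse. Replacing $X$ by $X\times\CP^1$ adds one square to each critical germ and does not change $\Sing(X)$. So we may assume that $\dim_\C X$ has the same parity as the number of variables of $f$.

Part i) follows from \eqref{Batyrev}. For ii), suppose a critical germ $g$ has the type of $f^\sigma$. By the parity assumption, $g$ and $f^\sigma$ become equivalent after an even number of squares is added to each. Adding two squares does not change $\MF$, by Kn\"orrer periodicity \cite{Kn}. Hence $\MF(g)\simeq\MF(f^\sigma)$, and ii) follows from Theorem \ref{blocks}. The last statement follows from i), ii), \eqref{Batyrev} and Theorem \ref{blocks}.
\end{proof}

\section{\texorpdfstring{$\Crit_G^\Delta(\po)$}{Crit G (PO)}}

\begin{thm}\label{equivariant}
Let $1\leq r<d$, and let $F\in\m^2\subset\Qb[x_1,\dots,x_d]$. Suppose that the equations
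\[
\partial_{r+1}F=\dots=\partial_dF=0
\]
define an isolated complete intersection singularity at the origin. Then there are a monotone compact toric manifold $X$, an $r$-dimensional subtorus $G$, and a point of $\Crit_G^\Delta(\po)$ whose completed local ring is
\[
\Lambda[[x_1,\dots,x_d]]/(\partial_{r+1}F,\dots,\partial_dF).
\]
In particular, $\Lambda[[x_1,\dots,x_{r+1}]]/(f)$ occurs for every singularity $f$ in $r+1$ variables.
\end{thm}

\begin{proof}
Choose $D\geq2$ as in Theorem \ref{determinacy} ii) for these equations. Apply Section \ref{jets} with $k=1$ and $f_1=F$. Choose any $a\in\cA^+$, and let $X=X_a$. Let $G$ be the subtorus whose Lie algebra is spanned by $e_1,\dots,e_r$.

The equations of $\Crit_G^\Delta(\po)$ say that $dW_X$ vanishes along the fibers of the map $(y_1,\dots,y_r)$. Let $q$ be the point given by $t=p^{(1)}$ and $\zeta=1$ in the proof of Corollary \ref{branches}. Its coordinates are complex numbers, so $\val(q)=0\in\interior\Delta$.

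By Lemma \ref{reduction} and \eqref{germs}, there are formal coordinates $(x,\eta)$ at $q$ in which
\[
y_i=(\alpha+x_i/\lambda)^K,\qquad W_X=W_X(q)+\widetilde F(x)+\sum_l\eta_l^2,\qquad\widetilde F\equiv F\mod\m^{D+1}.
\]
The fibers of $(y_1,\dots,y_r)$ are those of $(x_1,\dots,x_r)$. So near $q$ the ideal of $\Crit_G^\Delta(\po)$ is generated by the $\eta_l$ and by $\partial_{r+1}\widetilde F,\dots,\partial_d\widetilde F$. Since $\partial_i\widetilde F\equiv\partial_iF$ modulo $\m^D$, the first claim follows from the choice of $D$.

For the last claim, we may assume that $f$ is a polynomial. Take $d=r+1$ and $F=\int_0^{x_d}f\,dx_d$.
\end{proof}

\appendix

\section{Some singularity theory}

We use the following forms of the finite determinacy theorems of Tougeron and Mather. For formal power series, see \cite{BGM,GP}.

\begin{thm}\label{determinacy}
\leavevmode
\begin{enumerate}[i)]
\item Every singularity $f$ is \textbf{$D$-determined} for all large $D$. That is, every $g\equiv f\bmod\m^{D+1}$ differs from $f$ by an automorphism of $\Qb[[x]]$.
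\item Suppose $h_1,\dots,h_c\in\m$ is a regular sequence which defines an isolated singularity. Then for all large $D$, adding elements of $\m^D$ to the $h_i$ does not change the isomorphism class of $\Qb[[x]]/(h_1,\dots,h_c)$.
\end{enumerate}
\end{thm}

\section{Some arithmetic}

\begin{thm}[Mann \cite{Mann}]\label{mann}
Let $r_1\rho_1+\dots+r_\ell\rho_\ell=0$, where the $r_i$ are rational and the $\rho_i$ are roots of unity. Suppose that no proper non-empty subsum vanishes. Then the order of each $\rho_i/\rho_j$ divides the product of the primes up to $\ell$.
\end{thm}

\begin{thm}[P\'olya, {\cite[\S2.24]{HLP}}]\label{polya}
If a monic polynomial $h\in\R[s]$ is positive on $[0,\infty)$, then all coefficients of $(1+s)^lh(s)$ are positive for large $l$.
\end{thm}

\begin{prop}[{\cite[\S1.5]{BG}}]\label{heights}
The absolute logarithmic height $\hgt:\Qb\to\R_{\geq0}$ is Galois invariant. It vanishes exactly at $0$ and at the roots of unity. For $x,x'\in\Qb^*$ and $l\in\Z$,
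\[
\hgt(x^l)=|l|\hgt(x),\qquad\hgt(xx')\leq\hgt(x)+\hgt(x'),\qquad\hgt(x+x')\leq\hgt(x)+\hgt(x')+\log2 .
\]
\end{prop}

\begin{thebibliography}{99}

\bibitem{Bat} V. Batyrev, \emph{Quantum cohomology rings of toric manifolds}, Ast\'erisque 218 (1993).

\bibitem{BG} E. Bombieri, W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem{BGM} Y. Boubakri, G.-M. Greuel, T. Markwig, \emph{Invariants of hypersurface singularities in positive characteristic}, Rev. Mat. Complut. 25 (2012).

\bibitem{CO} C.-H. Cho, Y.-G. Oh, \emph{Floer cohomology and disc instantons of Lagrangian torus fibers in Fano toric manifolds}, Asian J. Math. 10 (2006).

\bibitem{Dyc} T. Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. 159 (2011).

\bibitem{EL} J. D. Evans, Y. Lekili, \emph{Generating the Fukaya categories of Hamiltonian $G$-manifolds}, J. Amer. Math. Soc. 32 (2019).

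\bibitem{I} K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, \emph{Lagrangian Floer theory on compact toric manifolds I}, Duke Math. J. 151 (2010).

\bibitem{II} K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, \emph{Lagrangian Floer theory on compact toric manifolds II: bulk deformations}, Selecta Math. 17 (2011).

\bibitem{III} K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, \emph{Lagrangian Floer theory and mirror symmetry on compact toric manifolds}, Ast\'erisque 376 (2016).

\bibitem{Galkin} S. Galkin, \emph{The conifold point}, arXiv:1404.7388.

\bibitem{Gamma} S. Galkin, J. Hu, H. Iritani, H. Ke, C. Li, Z. Su, \emph{Revisiting Gamma conjecture I: counterexamples and modifications}, arXiv:2405.16979.

\bibitem{Giv} A. Givental, \emph{A mirror theorem for toric complete intersections}, in: Topological field theory, primitive forms and related topics, Progr. Math. 160, Birkh\"auser, 1998.

\bibitem{GP} G.-M. Greuel, T. H. Pham, \emph{Finite determinacy of matrices and ideals}, J. Algebra 530 (2019).

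\bibitem{HLP} G. H. Hardy, J. E. Littlewood, G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{Iritani} H. Iritani, \emph{Convergence of quantum cohomology by quantum Lefschetz}, J. Reine Angew. Math. 610 (2007).

\bibitem{Kn} H. Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. 88 (1987).

\bibitem{Mann} H. B. Mann, \emph{On linear relations between roots of unity}, Mathematika 12 (1965).

\bibitem{OT} Y. Ostrover, I. Tyomkin, \emph{On the quantum homology algebra of toric Fano manifolds}, Selecta Math. 15 (2009).

\bibitem{Smith} J. Smith, \emph{Superfiltered $A_\infty$-deformations of the exterior algebra, and local mirror symmetry}, J. London Math. Soc. 104 (2021).

\bibitem{Vakil} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006).

\bibitem{Xiao} Y. Xiao, \emph{Equivariant Lagrangian Floer theory on compact toric manifolds}, arXiv:2310.20202.

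\end{thebibliography}

\end{document}
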